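\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{xtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bu}{\boldsymbol{\mu}}
\newcommand{\ox}{\overline{x}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Diag}{\operatorname{Diag}}

\title[Tensor invariants which are not D-finite]{Tensor invariants of a unipotent group\\ which are not D-finite}
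\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a finite dimensional complex representation of a group $G$. The dimensions of the spaces of invariants in the tensor powers of $V$ are known to have a D-finite generating function when $G$ is reductive. We show that this fails for general linear algebraic groups, and already for a commutative unipotent group: Nagata's action of $\Ga^6$ on $\C^{18}$, attached to nine very general points of the plane, is a counterexample. Explicit examples are defined over the integers. For eight points or fewer the generating function is the diagonal of a rational function. The proof writes the dimensions as weighted counts of walks in an orthant, and reduces these counts modulo large primes. We also obtain a group whose polynomial invariants have a rational Hilbert series while its tensor invariants are not D-finite.
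\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

To a finite dimensional complex representation $V$ of a group $G$ one attaches the sequence
\[ a_n=\dim\,(V^{\otimes n})^G. \]
Its generating function is the Hilbert series of the algebra of $G$-invariants in the free associative algebra on $V$. Many classical counting sequences arise in this way, beginning with the Catalan numbers, and the nature of this series has been studied for a long time. It is rational for finite groups. Almkvist, Dicks and Formanek~\cite{ADF85} gave an integral formula for it when $G$ is compact, and showed that it is algebraic when $G$ is generated by a single unipotent matrix. For every reductive group it is D-finite\footnote{A power series is D-finite when it solves a nonzero linear differential equation over $\C[t]$. This happens exactly when its coefficients are \emph{P-recursive}, that is, satisfy a nonzero linear recurrence with polynomial coefficients~\cite{St80}.}, although it need not be algebraic; a proof is recorded by Sam and Snowden~\cite{SS18}. Behind the reductive case lies Weyl's character formula, which turns $a_n$ into a constant term and, in favourable cases, into a number of walks in a Weyl chamber~\cite{GZ92,GM93}.

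This article settles the question of whether D-finiteness holds for all groups. The question is a counting version of Hilbert's fourteenth problem. For polynomial invariants, finite generation forces a rational Hilbert series, and Nagata~\cite{Na60} showed that finite generation can fail for groups which are not reductive. That failure need not be visible in the dimensions. Domokos and Drensky~\cite[\S4]{DD17} computed the Hilbert series of Steinberg's version~\cite{St97} of Nagata's example, found it to be rational, and asked whether a ring of polynomial invariants can ever have a non-rational Hilbert series. We treat the counterpart of their problem for tensor invariants, where D-finiteness takes the place of rationality. We have not seen this counterpart stated explicitly in print, and we know of no earlier example in characteristic zero whose series is not D-finite. We make no claim about the commutative problem.

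The answer is negative, and Nagata's own construction provides the counterexample. Our groups sit inside a product of copies of $\SL_2$, so that $a_n$ counts walks in an orthant, each weighted according to its endpoint. The weight is a sum of dimensions of linear systems of plane curves. When the weights have a rational generating function, the walks are counted by a diagonal. For nine points they behave differently near one ray, where they change form across a quadric. We detect this change arithmetically: modulo a prime $p$, it makes two stretches of the sequence agree for about $\sqrt p$ terms and then disagree, and a P-recursive sequence can do so for very few primes. Reduction modulo a prime was used to rule out P-recursiveness by Garrabrant and Pak~\cite{GP17}, whose criterion concerns the subwords of a parity sequence. The criterion used here varies the prime instead.

\subsection{Nagata actions}
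Let $v_1,\dots,v_r$ be nonzero, pairwise non-proportional vectors spanning $\C^3$, and let $P_1,\dots,P_r$ be the corresponding points of $\mathbb{P}^2$. Identify $\Ga^r$ with the product of the upper unitriangular subgroups in $\SL_2^r$, and put
\[ U=\{(u_1,\dots,u_r)\in\Ga^r : u_1v_1+\dots+u_rv_r=0\}\cong\Ga^{r-3}. \]
We consider two representations of $\SL_2^r$, and hence of $U$:
\[ V_\oplus=\C^2\oplus\dots\oplus\C^2, \qquad V_\otimes=\C^2\otimes\dots\otimes\C^2, \]
where the $i^{\text{th}}$ copy of $\SL_2$ acts on the $i^{\text{th}}$ copy of $\C^2$. The action of $U$ on $V_\oplus$ is the \emph{Nagata action}. Its finite generation properties are studied in~\cite{Na60,St97,Mu04,To08}.

We call nine points \emph{independent} if they are smooth points of an irreducible cubic $C$, and the line bundle $\mathcal{O}_C(d)(-\mu_1P_1-\dots-\mu_9P_9)$ is trivial only when the integers $d,\mu_1,\dots,\mu_9$ are all zero. Nine general points lie on a smooth cubic, and each nonzero relation holds on a proper closed subset. Thus nine very general points are independent.

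\subsection{Main results}
The following statement is proved as Theorem~\ref{thm:main}.

\begin{xtheorem}
Let $P_1,\dots,P_9$ be independent points, let $U\cong\Ga^6$ be the associated group, and let $V$ be either $V_\oplus=\C^{18}$ or $V_\otimes=\C^{512}$. Then the sequence $\dim\,(V^{\otimes n})^U$ is not P-recursive.
\end{xtheorem}

\begin{example}
\label{ex:explicit}
Let $\tau_1,\dots,\tau_9$ be the first nine primes, and take $v_i=(\tau_i,\tau_i^2,\tau_i^3-1)$. The map $\tau\mapsto(\tau:\tau^2:\tau^3-1)$ normalizes the nodal cubic $xyz=y^3-x^3$, sending $0$ and $\infty$ to the node. If $\mathcal{O}_C(d)(-\sum\mu_iP_i)$ is trivial, then $\sum\mu_i=3d$ and the function $\prod(\tau-\tau_i)^{\mu_i}/(\tau^3-1)^d$ takes equal values at $0$ and $\infty$. This reads $\prod\tau_i^{\mu_i}=1$, so all $\mu_i$ vanish and the points are independent. Since $U\cap\Z^9$ is Zariski dense in $U$, the theorem also applies to a group generated by six commuting unipotent $18\times18$ integer matrices.
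\end{example}

\begin{example}
\label{ex:steinberg}
Let $T=\{(c_1,\dots,c_9)\in(\C^*)^9: c_1\cdots c_9=1\}$ act on $V_\oplus$, with $c_i$ scaling the $i^{\text{th}}$ summand. Then $U\times T$ is Steinberg's group. By~\cite[\S4]{DD17}, its polynomial invariants have the Hilbert series
\[ \frac{1+4t^9+7t^{18}+10t^{27}+10t^{36}+4t^{45}}{(1-t^{18})^4}. \]
In contrast, Corollary~\ref{cor:steinberg} shows that its tensor invariants are not D-finite when the points are independent.
\end{example}

Nine is the least number of points in general position for which this can occur, as Theorem~\ref{thm:diag} shows. Here at most eight points are said to be \emph{in general position} when their blow-up is a del Pezzo surface.

\begin{xtheorem}
Let $3\le r\le8$, let $P_1,\dots,P_r$ be in general position, and let $V$ be $V_\oplus$ or $V_\otimes$. Then $\sum_n\dim\,(V^{\otimes n})^U\,t^n$ is the diagonal of a rational function, and in particular is D-finite.
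\end{xtheorem}

\subsection{Organization of the paper}
Section~\ref{sec:walks} expresses $a_n$ as a weighted count of walks and proves the second theorem. Section~\ref{sec:weights} determines the weights for nine points in the two regions that we need. In Section~\ref{sec:primes} we state the arithmetic criterion, derive a congruence for $a_n$, and prove the first theorem. Section~\ref{sec:conc} lists what remains open.

\section{A lattice path expression for the invariants}
\label{sec:walks}

Throughout, $V$ is $V_\oplus$ or $V_\otimes$ and $a_n=\dim\,(V^{\otimes n})^U$. We write
\[ \N=\{0,1,2,\dots\};\qquad \ox_i=x_i^{-1};\qquad \bx^{\bm}=x_1^{m_1}\cdots x_r^{m_r};\qquad \bo=(1,\dots,1). \]
The character of $V$ as a representation of $\SL_2^r$ is
\[ \Phi(\bx)=\sum_{i=1}^r(x_i+\ox_i)\quad\text{for } V_\oplus,\qquad\qquad \Phi(\bx)=\prod_{i=1}^r(x_i+\ox_i)\quad\text{for } V_\otimes. \]

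\subsection{The reflection principle}
Define integers $\beta_n(\bm)$, for $\bm\in\Z^r$, by
\begin{equation}
\label{eq:beta}
(x_1-\ox_1)\cdots(x_r-\ox_r)\,\Phi(\bx)^n=\sum_{\bm\in\Z^r}\beta_n(\bm)\,\bx^{\bm+\bo}.
\end{equation}
The left side changes sign under $x_i\mapsto\ox_i$. Hence $\beta_n(\bm)$ changes sign under $m_i\mapsto-2-m_i$, and vanishes if some $m_i=-1$. It also vanishes if some $|m_i|$ exceeds $n+2$.

For $\bm\in\N^r$, Weyl's character formula shows that $\beta_n(\bm)$ is the multiplicity in $V^{\otimes n}$ of the irreducible representation
\[ L(\bm)=\operatorname{Sym}^{m_1}\C^2\otimes\dots\otimes\operatorname{Sym}^{m_r}\C^2. \]
By the reflection principle~\cite{GZ92,GM93}, it is also the number of walks of length $n$ from the origin to $\bm$ which stay in $\N^r$ and whose steps are the exponents occurring in $\Phi$. Set
\[ h(\bm)=\dim L(\bm)^U\quad\text{for }\bm\in\N^r,\qquad\qquad h(\bm)=0\quad\text{otherwise}. \]
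Taking invariants in each irreducible summand gives
\begin{equation}
\label{eq:an}
a_n=\sum_{\bm\in\Z^r}\beta_n(\bm)\,h(\bm).
\end{equation}

\subsection{The weight of an endpoint}
Let $X$ be the blow-up of $\mathbb{P}^2$ at $P_1,\dots,P_r$. Its Picard group has the basis $H,E_1,\dots,E_r$, formed by the class of a line and the exceptional curves. Put
\[ D(d,\bm)=dH-\sum_{i=1}^r(d-m_i)E_i. \]
The next lemma is Nagata's link between invariants and plane curves~\cite{Na60}; see also~\cite{Mu04}.

\begin{lemma}
\label{lem:nagata}
For $\bm\in\N^r$ we have $h(\bm)=\sum_{d\ge0}h^0(D(d,\bm))$.
\end{lemma}

\begin{proof}
As a representation of $\Ga^r$, the space $L(\bm)$ consists of the polynomials $f(z_1,\dots,z_r)$ of degree at most $m_i$ in each $z_i$, with the group acting by translation. A polynomial is $U$-invariant exactly when it has the form $F(z_1v_1+\dots+z_rv_r)$ for a polynomial $F$ on $\C^3$, which is then unique. The degree conditions become $\partial_{v_i}^{m_i+1}F=0$, and these can be checked on each homogeneous component. For a form $F$ of degree $d$, choosing $v_i$ as a basis vector shows that the $i^{\text{th}}$ condition says that $F$ has multiplicity at least $d-m_i$ at $P_i$. Such forms are the sections of $D(d,\bm)$.
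\end{proof}

\begin{example}
Take nine independent points and $V=V_\oplus$. No three of the points are collinear, so no form of degree $d\geq1$ has multiplicity $d$ at three of them. Thus $h(\bm)=1$ when $\bm\in\N^9$ has at least three zero coordinates. For $n\le6$, therefore, $a_n$ is the number of simple walks of length $n$ in $\N^9$ starting at the origin, and the sequence begins $1,9,90,963$. The first deviation comes at $n=7$, from $h(1,1,1,1,1,1,1,0,0)=2$.
\end{example}

\subsection{The generating function as a diagonal}
Write $\Diag$ for the operator sending $\sum f_{\bm,n}\bx^{\bm}t^n$ to $\sum_n f_{n\bo,n}t^n$, and let $\mathcal{H}(\bx)=\sum_{\bm}h(\bm)\bx^{\bm}$. Replacing each $x_i$ by $\ox_i$ in~\eqref{eq:beta} shows that $\beta_n(\bm)$ is the coefficient of $\bx^{-\bm}$ in $\prod_i(1-x_i^2)\,\Phi(\bx)^n$. Since $x_1\cdots x_r\Phi(\bx)$ is a polynomial, Equation~\eqref{eq:an} becomes
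\begin{equation}
\label{eq:diag}
\sum_{n\ge0}a_nt^n=\Diag\left(\frac{\mathcal{H}(\bx)\,(1-x_1^2)\cdots(1-x_r^2)}{1-t\,x_1\cdots x_r\,\Phi(\bx)}\right).
\end{equation}
With all weights equal to one, this is the diagonal expression of Melczer and Mishna~\cite{MM16} for walks whose step set is symmetric in every coordinate.

\begin{theorem}
\label{thm:diag}
Let $3\le r\le8$, let $P_1,\dots,P_r$ be in general position, and let $V$ be $V_\oplus$ or $V_\otimes$. Then $\sum_n a_nt^n$ is the diagonal of a rational function, and in particular is D-finite.
\end{theorem}

\begin{proof}
Every class in $\Pic X$ is $D(d,\bm)$ for a unique pair $(d,\bm)$. If it is effective then $d\geq0$ and $\bm\in\N^r$, because $H$ and the $H-E_i$ are nef. By Lemma~\ref{lem:nagata}, $\mathcal{H}$ is the Hilbert series of the Cox ring $\bigoplus_DH^0(X,D)$, graded by $\bm$. The component of degree zero is $\C$, and the Cox ring of a del Pezzo surface is finitely generated~\cite{BP04}. Hence $\mathcal{H}$ is rational. The result follows from~\eqref{eq:diag}, as diagonals of rational power series are D-finite~\cite{Li88}.
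\end{proof}

\section{The weights for nine points}
\label{sec:weights}

From now on $r=9$ and the points are independent. We keep the name $C$ for the strict transform of the cubic. It is an irreducible curve of class $3H-\sum E_i=-K_X$, with $C^2=0$, and so it is nef. For a class $D$ we write $b=D\cdot C$. By Riemann--Roch,
\[ \chi(D)=1+\tfrac12(D^2+b). \]
If $b\geq1$ then $h^2(D)=h^0(-C-D)=0$, and so $h^0(D)\ge\chi(D)$. For $\bm\in\Z^9$ set
\[ s(\bm)=\sum_i m_i,\qquad q(\bm)=\sum_{i<l}(m_i-m_l)^2=9\sum_i m_i^2-s(\bm)^2. \]
A direct computation shows that the class $D=D(d,\bm)$ satisfies
\begin{equation}
\label{eq:numerics}
b=s(\bm)-6d,\qquad 9D^2=b\,\big(s(\bm)-2b\big)-q(\bm).
\end{equation}

\subsection{Linear systems}
Linear systems on such surfaces are well understood through the work of Harbourne~\cite{Ha85}. The next lemma collects the known facts that we need, with proofs. We use the Hodge index theorem, Zariski decomposition and Kawamata--Viehweg vanishing, for which see~\cite{La04}. We also use that $C^\perp/\Z C$, with the form $-v^2$, is the lattice $E_8$, whose covering radius is $1$~\cite{CS99}.

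If $b\geq1$, and $E$ is a class with $E^2=-1$ and $E\cdot C=1$, then
\begin{equation}
\label{eq:DE}
2b\,(D\cdot E)=D^2-b^2-(D-bE)^2.
\end{equation}
Here $(D-bE)^2\le0$, because $D-bE$ is orthogonal to $C$.

\begin{lemma}
\label{lem:surface}
Let $D\in\Pic X$.
\begin{enumerate}
\item Every irreducible curve $\Gamma\ne C$ has $\Gamma\cdot C\ge1$. The only irreducible curves of negative square are $(-1)$-curves, and every class $E$ with $E^2=-1$ and $E\cdot C=1$ is the class of a $(-1)$-curve.
\item If $D$ is effective then $b\ge0$ and $D^2\ge-b^2$.
\item If $b=0$, then $h^0(D)=1$ when $D\in\N C$, and $h^0(D)=0$ otherwise.
\item If $b\ge1$ and $D\cdot E\ge0$ for all $(-1)$-curves $E$, then $h^0(D)=\chi(D)$. This applies in particular when $b\geq1$ and $D^2\ge b^2$.
\item If $b=1$ then $h^0(D)=\max(\chi(D),0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A curve disjoint from $C$ would give a nonzero class with trivial restriction to $C$, contrary to independence. Adjunction gives $\Gamma^2=2p_a(\Gamma)-2+\Gamma\cdot C\ge-1$, with equality only for a $(-1)$-curve. Consequently an effective divisor with $b=1$ has the form $\Gamma+aC$, with $\Gamma$ irreducible and $a\geq0$. Its square is $\Gamma^2+2a\ge-1$, and equality forces $a=0$. A class $E$ as in the statement has $\chi(E)=1$, so it is effective, and therefore it is a $(-1)$-curve.

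(2) Write $D=\sum n_\Gamma\Gamma$. The multiplicities of the $(-1)$-curves have sum at most $b$, and $D^2\ge\sum n_\Gamma^2\,\Gamma^2\ge-b^2$.

(3) By (1), an effective divisor with $b=0$ is a multiple of the curve $C$.

(4) Any integral class meeting $C$ once has odd square, so adding a unique multiple of $C$ makes its square $-1$. By (1), the map $E\mapsto E-E_9$ is thus a bijection from the $(-1)$-curves to $C^\perp/\Z C$. The covering radius supplies a $(-1)$-curve $E$ with $-(D/b-E)^2\le1$, and~\eqref{eq:DE} gives $D^2\ge2b\,(D\cdot E)\ge0$. Hence $\chi(D)>0$ and $D$ is effective. As it is non-negative on all curves of negative square, it is nef. Then $D-K_X=D+C$ is nef, with square at least $2b>0$, and vanishing gives $h^0(D)=\chi(D)$. The last sentence follows from~\eqref{eq:DE}.

(5) Here $D^2$ is odd and $\chi(D)=(D^2+3)/2$. If $D^2\ge1$, apply (4). If $D^2=-1$ then $D$ is a $(-1)$-curve, and $h^0(D)=1=\chi(D)$. If $D^2\le-3$ then $\chi(D)\le0$, and $h^0(D)=0$ by (2).
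\end{proof}

\subsection{Tame functions}
Given finitely many affine forms on $\Z^k$ with integer coefficients, and a modulus $M\ge1$, a \emph{cell} is a set of points on which the signs of the forms and the residues of the coordinates modulo $M$ are prescribed. We call $g\colon\Z^k\to\Z$ \emph{tame} if, for some such choice, it agrees on each cell with a polynomial with rational coefficients. Sums of tame functions are tame.

\begin{lemma}
\label{lem:sum}
Let $f(d,\bm)$ be tame on $\Z\times\Z^k$ with modulus $1$, and suppose that for each $\bm$ it vanishes for all but finitely many $d$. Then $\sum_df(d,\bm)$ is tame.
\end{lemma}

\begin{proof}
Each form involving $d$ vanishes at $d=\ell(\bm)$, for a rational affine function $\ell$. Once $\bm$ is fixed modulo a common denominator, the floors and ceilings of these functions are affine in $\bm$. Fix also their relative order, and the signs of the forms not involving $d$. The range of $d$ is then cut into intervals with affine endpoints, on each of which $f$ is a fixed polynomial. The unbounded intervals contribute nothing, and the sum over a bounded interval is a polynomial in $\bm$.
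\end{proof}

\begin{lemma}
\label{lem:period}
Let $g$ be tame with modulus $M$, and let $\bl\in\Z^k$. There is $\varepsilon>0$ such that
\[ g(p\bl+\bu)\equiv g(Q\bl+\bu)\pmod p \]
for all sufficiently large primes $p$, all powers $Q\geq p$ of $p$ with $Q\equiv p\pmod M$, and all $\bu\in\Z^k$ with $\|\bu\|_\infty\le\varepsilon p$.
\end{lemma}

\begin{proof}
Consider one of the defining forms. If its linear part vanishes at $\bl$, then it has the same value at the two points. If not, then for small $\varepsilon$ and large $p$ it has the sign of that linear part at both. The two points are also congruent modulo $M$, so they lie in the same cell. They are congruent modulo $p$, and a large prime divides no denominator in the finitely many polynomials defining $g$.
\end{proof}

\subsection{Away from and near the diagonal}
We first treat the classes which are not close to the ray spanned by $C$.

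\begin{lemma}
\label{lem:far}
Let $g_0(\bm)$ be the sum of $h^0(D(d,\bm))$ over those $d\ge0$ with $b\ge s(\bm)/20$ when $\bm\in\N^9\setminus\{\mathbf{0}\}$, and let $g_0(\bm)=0$ otherwise. Then $g_0$ is tame.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sum}, it suffices to show that, on the region of pairs $(d,\bm)$ occurring in these sums, $h^0(D(d,\bm))$ is polynomial on each of finitely many pieces defined by linear inequalities.

On this region $b\ge1$, $0\le d\le s(\bm)/6$ and $0\le m_i\le s(\bm)\le 20b$. Thus $D/b$ stays in a bounded subset of $\Pic X\otimes\R$. If $E$ is a $(-1)$-curve with $D\cdot E<0$, then~\eqref{eq:DE} gives $-(D/b-E)^2<1-(D/b)^2$. It follows that $E-E_9$ lies in a bounded subset of the lattice $C^\perp/\Z C$, and hence that $E$ belongs to a finite set $\mathcal{E}$ independent of $D$.

If $D\cdot E\ge0$ for all $E\in\mathcal{E}$, then $h^0(D)=\chi(D)$ by Lemma~\ref{lem:surface}(4). Otherwise let $E$ be the first element of $\mathcal{E}$ with $D\cdot E<0$, and let $\pi\colon X\to Y$ contract it. Then $h^0(D)=h^0(Y,\pi_*D)$. The class $\pi^*(-K_Y)=C+E$ has square $1$ and is positive on every irreducible curve other than $E$, so $Y$ is a del Pezzo surface.

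It remains to describe $h^0$ on $Y$. There are finitely many $(-1)$-curves on $Y$, they are its only curves of negative square, and its nef cone is rational polyhedral. A negative definite set of $(-1)$-curves consists of disjoint curves. The Zariski decomposition of an effective class $L$ therefore provides a set $I$ of disjoint $(-1)$-curves such that
\[ L\cdot F<0\ \text{ for all }F\in I,\qquad\text{and}\qquad L_I=L+\sum_{F\in I}(L\cdot F)F\ \text{ is nef}. \]
Whenever these conditions hold, $h^0(L)=h^0(L_I)=\chi(L_I)$, by Kodaira vanishing. If they hold for no $I$, then $h^0(L)=0$. This is a description of the required form.
\end{proof}

The one non-tame term that we shall meet is
\begin{equation}
\label{eq:e}
e(\bm)=\begin{cases}\frac1{18}\max\big(0,\;q(\bm)-s(\bm)-25\big)&\text{if } s(\bm)\equiv1\pmod 6,\\[1mm] 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}
\label{prop:weights}
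There are tame functions $g_0$ and $g_1$ on $\Z^9$ with the following properties.
\begin{enumerate}
\item If $s(\bm)>0$ and $q(\bm)\ge s(\bm)^2/9$, then $h(\bm)=g_0(\bm)$.
\item If $\bm\in\N^9$ and $q(\bm)\le2s(\bm)-44$, then $h(\bm)=g_1(\bm)+e(\bm)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $g_0$ from Lemma~\ref{lem:far}, and abbreviate $s=s(\bm)$ and $q=q(\bm)$. In (1) both sides vanish unless $\bm\in\N^9$, so we assume this throughout. By Lemmas~\ref{lem:nagata} and~\ref{lem:surface}(2), the difference $h(\bm)-g_0(\bm)$ is the sum of $h^0(D)$ over the classes $D=D(d,\bm)$ with $0\le b<s/20$.

If one of these classes is effective, then $D^2\ge-b^2$ and~\eqref{eq:numerics} give
\[ q\le bs+7b^2<\left(\tfrac1{20}+\tfrac7{400}\right)s^2<\tfrac19s^2. \]
This proves (1).

In (2) we have $s\geq22$. If $2\le b<s/20$, then
\[ 9(D^2-b^2)=b(s-11b)-q\ge b(s-11b)-(2s-44)=(b-2)(s-11b-22)\ge0, \]
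so $h^0(D)=\chi(D)$ by Lemma~\ref{lem:surface}(4). A class with $b=1$ occurs exactly when $s\equiv1\pmod6$. It has $\chi(D)=(s+25-q)/18$, so $h^0(D)=\chi(D)+e(\bm)$ by Lemma~\ref{lem:surface}(5). Finally, by Lemma~\ref{lem:surface}(3), the contribution of $b=0$ is $1$ if $\bm\in2\N\bo$, and is $0$ otherwise. We may thus take for $g_1$ the sum of $g_0$, of the indicator function of $2\N\bo$, and of $\sum\chi(D(d,\bm))$ over those $d$ with $1\le b<s/20$. The last term is tame by Lemma~\ref{lem:sum}.
\end{proof}

\section{Reduction modulo primes}
\label{sec:primes}

\subsection{A criterion}
Let $(a_n)$ be an integer sequence and let $k\ge1$. We say that a prime $p$ \emph{breaks at} $j$ if there is a power $Q\geq p$ of $p$ such that
\[ a_{kp+i}\equiv a_{kQ+i}\pmod p\quad\text{for }0\le i<j,\qquad\text{but}\qquad a_{kp+j}\not\equiv a_{kQ+j}\pmod p. \]

\begin{lemma}
\label{lem:break}
If $(a_n)$ is P-recursive, then there is a constant $K$ such that, for each sufficiently large $j$, at most $K$ primes $p\ge j$ break at $j$.
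\end{lemma}

\begin{proof}
Since the terms are integers, there is a recurrence $\sum_{i=0}^\rho R_i(n)a_{n-i}=0$, valid for large $n$, with $R_i\in\Z[n]$ and $R_0\ne0$. Let $j$ be large and let $p$ break at $j$. Subtract the recurrences at $n=kp+j$ and $n=kQ+j$. Both indices are congruent to $j$ modulo $p$, so
\[ R_0(j)\,(a_{kp+j}-a_{kQ+j})\equiv0\pmod p. \]
Hence $p$ divides $R_0(j)$. For large $j$ we have $0<|R_0(j)|<j^{1+\deg R_0}$, so we may take $K=\deg R_0$.
\end{proof}

To produce many breaks we use one fact about primes, which goes back to Vinogradov~\cite{Vi40}; see~\cite{BKMST14} for a more general statement.

\begin{theorem}
\label{thm:vino}
For every real $\alpha>0$, the sequence $\alpha\sqrt p$, where $p$ runs through the primes, is uniformly distributed modulo $1$.
\end{theorem}

\subsection{A congruence for the invariants}
We return to $a_n=\dim\,(V^{\otimes n})^U$, and set
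\[ (k,\kappa)=(9,\,9!)\quad\text{for }V_\oplus,\qquad\qquad (k,\kappa)=(1,\,1)\quad\text{for }V_\otimes. \]
Write $\Phi(\bx)^k=\sum c(\bl)\bx^{\bl}$. In both cases $c(\bo)=\kappa$. Any other $\bl\in\N^9$ with $c(\bl)\ne0$ is nonzero and has a zero coordinate. Indeed, for $V_\otimes$ there is no such $\bl$, while for $V_\oplus$ the sum $s(\bl)$ is odd and at most $9$.

\begin{prop}
\label{prop:cong}
For every sufficiently large prime $p$ there is a power $Q\geq p^2$ of $p$ with the following property. If $0\le i\le\sqrt{2p}$, and $q(\bu)\le17p$ whenever $\beta_i(\bu)\ne0$, then
\begin{equation}
\label{eq:cong}
a_{kp+i}-a_{kQ+i}\equiv\kappa\sum_{\bu\in\Z^9}\beta_i(\bu)\,e(p\bo+\bu)\pmod p.
\end{equation}
\end{prop}

\begin{proof}
Let $M$ be a common modulus for $g_0$ and $g_1$, and take $Q=p^{1+\varphi(M)}$, where $\varphi$ is Euler's function. Then $Q\equiv p\pmod M$ for large $p$. For $N\in\{p,Q\}$, the Frobenius map gives
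\[ \Phi(\bx)^{kN+i}\equiv\Phi(x_1^N,\dots,x_9^N)^k\,\Phi(\bx)^i\pmod p. \]
By~\eqref{eq:beta} and~\eqref{eq:an},
\begin{equation}
\label{eq:frob}
a_{kN+i}\equiv\sum_{\bl}c(\bl)\sum_{\bu}\beta_i(\bu)\,h(N\bl+\bu)\pmod p.
\end{equation}
Here $\bl$ runs over a fixed finite set and $\|\bu\|_\infty\le\sqrt{2p}+2$. We compare the terms for $N=p$ and $N=Q$, with $p$ large.

If $\bl$ has a negative coordinate, then $h(N\bl+\bu)=0$ for both values of $N$.

If $\bl\in\N^9$ is nonzero and has a zero coordinate, then $q(\bl)\ge s(\bl)^2/8$ by the Cauchy--Schwarz inequality. By continuity, $\bm=N\bl+\bu$ satisfies $s(\bm)>0$ and $q(\bm)\ge s(\bm)^2/9$. So $h(\bm)=g_0(\bm)$, and the two terms are congruent by Lemma~\ref{lem:period}.

If $\bl=\bo$, then $\bm=N\bo+\bu$ lies in $\N^9$, with $s(\bm)=9N+O(\sqrt p)$ and $q(\bm)=q(\bu)\le17p\le2s(\bm)-44$. So $h(\bm)=g_1(\bm)+e(\bm)$. The two values of $g_1$ are congruent by Lemma~\ref{lem:period}. For $N=Q\geq p^2$ we have $q(\bm)<s(\bm)$, and so $e(\bm)=0$.

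Only the terms $e(p\bo+\bu)$ survive in the difference, which gives~\eqref{eq:cong}.
\end{proof}

It is convenient to put
\[ \xi(\bu)=q(\bu)-s(\bu)-25. \]
For odd $p$ we have $9p\equiv3\pmod6$, so~\eqref{eq:e} reads
\begin{equation}
\label{eq:exi}
e(p\bo+\bu)=\begin{cases}\frac1{18}\max\big(0,\;\xi(\bu)-9p\big)&\text{if } s(\bu)\equiv4\pmod 6,\\[1mm] 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Extremal endpoints}
The terms of~\eqref{eq:cong} have both signs. To rule out cancellation, we choose $p$ so that only the points maximizing $\xi$ contribute. The next two lemmas identify these points and the gap below them.

\begin{lemma}
\label{lem:oplus}
Let $V=V_\oplus$ and $j\ge2$, and let $\mathcal{M}_j$ be the set of the nine permutations of $(-j-2,0,\dots,0)$. For $\bu\in\mathcal{M}_j$,
\[ \xi(\bu)=8j^2+33j+9,\qquad s(\bu)=-j-2,\qquad\beta_j(\bu)=-1,\qquad\beta_i(\bu)=0\ \text{ for }i<j. \]
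If $\bu\notin\mathcal{M}_j$ and $\beta_i(\bu)\ne0$ for some $i\le j$, then $\xi(\bu)\le8j^2+31j+73$.
\end{lemma}

\begin{proof}
If some $\mu_l=-1$ then $\beta_i(\bu)=0$. Otherwise write $\mu_l+1=\epsilon_l(1+t_l)$, with $\epsilon_l=\pm1$ and $t_l\in\N$. By antisymmetry, $\beta_i(\bu)$ is $\epsilon_1\cdots\epsilon_9$ times the number of simple walks of length $i$ in $\N^9$ from the origin to $(t_1,\dots,t_9)$. This gives the values on $\mathcal{M}_j$. It also shows that $\beta_i(\bu)\ne0$ forces $T=\sum t_l\le i$.

Let $n_l$ be the number of signs opposite to $\epsilon_l$, and let $T_2=\sum_{l<l'}t_lt_{l'}$. We have $|\mu_l-\mu_{l'}|\le t_l+t_{l'}$ when $\epsilon_l=\epsilon_{l'}$, and $|\mu_l-\mu_{l'}|=t_l+t_{l'}+2$ for the at most $20$ other pairs. Since $\sum_{l<l'}(t_l+t_{l'})^2=8T^2-14T_2$, we obtain
\[ q(\bu)\le8T^2-14T_2+4\sum_l n_lt_l+80. \]
Together with $-s(\bu)\le18-\sum\epsilon_lt_l$, this gives
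\[ \xi(\bu)\le8T^2-14T_2+\sum_l(4n_l-\epsilon_l)\,t_l+73. \]
The coefficient $4n_l-\epsilon_l$ equals $33$ if $\epsilon_l$ is the only negative sign, and is at most $31$ otherwise. There are three cases for $\bu\notin\mathcal{M}_j$.
\begin{itemize}
\item If $T\le j-1$, then $\xi(\bu)\le8j^2+17j+48$.
\item If $T=j$ and at least two of the $t_l$ are nonzero, then $T_2\ge j-1$ and $\xi(\bu)\le8j^2+19j+87$.
\item If some $t_l$ equals $j$, then its coefficient is at most $31$, and $\xi(\bu)\le8j^2+31j+73$.
\end{itemize}
The last bound is the largest for $j\geq2$.
\end{proof}

\begin{lemma}
\label{lem:otimes}
Let $V=V_\otimes$ and $J=j+1\geq1$. Let $\mathcal{M}_j$ be the set of the $126$ points $\bu$ for which $\bu+\bo$ has five coordinates $-J$ and four coordinates $J$. For $\bu\in\mathcal{M}_j$,
\[ \xi(\bu)=80J^2+J-16,\qquad s(\bu)=-J-9,\qquad\beta_j(\bu)=-1,\qquad\beta_i(\bu)=0\ \text{ for }i<j. \]
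If $\bu\notin\mathcal{M}_j$ and $\beta_i(\bu)\ne0$ for some $i\le j$, then $\xi(\bu)\le80J^2-J-16$.
\end{lemma}

\begin{proof}
Put $y_l=\mu_l+1$ and $\sigma=\sum y_l$, so that $\xi(\bu)=9\sum y_l^2-\sigma^2-\sigma-16$. The number $\beta_i(\bu)$ is the product over $l$ of the coefficients of $x^{y_l}$ in $(x-\ox)(x+\ox)^i$. This gives the values on $\mathcal{M}_j$. It also shows that $\beta_i(\bu)\neq0$ forces $|y_l|\le i+1\le J$ for all $l$.

Let $w=\sum(J-|y_l|)$. If $w=0$, then $\sigma$ is an odd multiple of $J$ and $\xi(\bu)=81J^2-\sigma^2-\sigma-16$. This is at most $80J^2-J-16$ unless $\sigma=-J$, which is the case $\bu\in\mathcal{M}_j$.

Suppose that $w\ge1$. From $y_l^2\le J|y_l|$ we get $9\sum y_l^2\le81J^2-9Jw$. As $\sigma$ is within $w$ of an odd multiple of $J$, we have $|\sigma|\ge J-w$. Hence $\sigma^2+\sigma\ge J^2-J-2Jw$; for $w\le J$ this follows from $\sigma^2+\sigma\geq(J-w)(J-w-1)$, and for $w>J$ the right side is negative. Thus $\xi(\bu)\le80J^2+J-7Jw-16\le80J^2-J-16$.
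\end{proof}

\subsection{Non-D-finiteness}
We can now assemble the proof.

\begin{theorem}
\label{thm:main}
Let $P_1,\dots,P_9$ be independent points, let $U\cong\Ga^6$ be the associated group, and let $V$ be either $V_\oplus=\C^{18}$ or $V_\otimes=\C^{512}$. Then the sequence $\dim\,(V^{\otimes n})^U$ is not P-recursive.
\end{theorem}

\begin{proof}
We select a set $\mathcal{P}$ of primes, and attach an integer $j=j(p)$ to each $p\in\mathcal{P}$.

For $V_\oplus$, let $\mathcal{P}$ consist of the primes for which the fractional part of $\sqrt{p/32}$ is within $1/240$ of $1/3$, and put $j=6\lfloor\sqrt{p/32}\rfloor$. Then $\sqrt{9p/8}=j+2+\theta$ with $|\theta|\le1/40$, so $9p=8j^2+(32+16\theta)j+O(1)$. For large $p$,
\[ 8j^2+31j+73\le9p<8j^2+33j+9. \]

For $V_\otimes$, let $\mathcal{P}$ consist of the primes for which the fractional part of $\sqrt{p/320}$ is within $1/1200$ of $5/6$, and put $J=j+1=6\lfloor\sqrt{p/320}\rfloor+5$. Then $\sqrt{9p/80}=J+\theta$ with $|\theta|\le1/200$, so $9p=80J^2+160\theta J+O(1)$. For large $p$,
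\[ 80J^2-J-16\le9p<80J^2+J-16. \]

In either case, Lemma~\ref{lem:oplus} or Lemma~\ref{lem:otimes} gives the following for large $p\in\mathcal{P}$. Here $\xi^*$ denotes the value of $\xi$ on $\mathcal{M}_j$.
\begin{itemize}
\item We have $j\le\sqrt{2p}$ and $0<\xi^*-9p<p$; in fact $\xi^*-9p=O(\sqrt p)$.
\item Every $\bu\in\mathcal{M}_j$ has $s(\bu)\equiv4\pmod6$.
\item Every $\bu\notin\mathcal{M}_j$ with $\beta_i(\bu)\ne0$ for some $i\le j$ has $\xi(\bu)\le9p$.
\end{itemize}
In particular, $q(\bu)=\xi(\bu)+s(\bu)+25\le9p+O(\sqrt p)$ whenever $\beta_i(\bu)\ne0$ and $i\le j$. Proposition~\ref{prop:cong} therefore applies for all $i\le j$. By~\eqref{eq:exi}, only the points of $\mathcal{M}_j$ can contribute to~\eqref{eq:cong}. Its right side is zero for $i<j$, and for $i=j$ it equals
\[ -\kappa\,|\mathcal{M}_j|\;\frac{\xi^*-9p}{18}, \]
which is not divisible by $p$. Thus every large $p\in\mathcal{P}$ breaks at $j(p)$.

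Suppose that $(a_n)$ were P-recursive. The function $j(p)$ tends to infinity with $p$, and takes $O(\sqrt x)$ values on the primes $p\le x$. By Lemma~\ref{lem:break}, the set $\mathcal{P}$ would have only $O(\sqrt x)$ elements up to $x$. But by Theorem~\ref{thm:vino} it contains a positive proportion of all primes. This is a contradiction.
\end{proof}

\begin{cor}
\label{cor:steinberg}
Let $P_1,\dots,P_9$ be independent, and let $U\times T$ be Steinberg's group, as in Example~\ref{ex:steinberg}. Then the sequence $\dim\,(V_\oplus^{\otimes n})^{U\times T}$ is not P-recursive.
\end{cor}

\begin{proof}
Expand $V_\oplus^{\otimes9n}$ according to the summand chosen in each tensor factor. The torus $T$ fixes exactly the terms which use each of the nine summands $n$ times, and each such term is isomorphic to $V_\otimes^{\otimes n}$ as a representation of $U$. Hence
\[ \dim\,(V_\oplus^{\otimes9n})^{U\times T}=\frac{(9n)!}{n!^9}\;\dim\,(V_\otimes^{\otimes n})^U. \]
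P-recursive sequences are closed under restriction to an arithmetic progression and under termwise products~\cite{St80}, and $n!^9/(9n)!$ is P-recursive. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}
\label{sec:conc}

For at most nine very general points, the tensor invariants of the Nagata action are D-finite exactly when there are at most eight points. This is also the range in which its polynomial invariants are finitely generated~\cite{Mu04,BP04}. Steinberg's group shows that the tensor series can register a failure of finite generation which the commutative Hilbert series misses. The difference is that the commutative series of this group involves $h(\bm)$ only on the line $\Z\bo$, whereas the walks also reach the quadric $q(\bm)=s(\bm)+25$.

\subsection{Other configurations}
We have not treated ten or more very general points, where the weights $h(\bm)$ involve linear systems whose dimensions are not known in general. Mukai~\cite{Mu04} and Totaro~\cite{To08} give Nagata actions of $\Ga^4$ and $\Ga^3$ without finite generation, attached to eight points of $\mathbb{P}^3$ and nine points of $\mathbb{P}^5$. The congruence~\eqref{eq:frob} and Lemma~\ref{lem:break} do not depend on the geometry, so what these cases need is a substitute for Proposition~\ref{prop:weights}. More generally, what is the least $k$ for which $\Ga^k$ has a representation whose tensor invariants are not D-finite? By~\cite{ADF85} and Theorem~\ref{thm:main}, it lies between $2$ and $6$.

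\subsection{How far from D-finite?}
Our argument uses the linearity of a recurrence, and gives no information about singularities. We do not know whether the series of Theorem~\ref{thm:main} satisfy a nonlinear algebraic differential equation, or whether they have infinitely many singularities. It would also be interesting to decide whether, for a subgroup $G$ of a reductive group $\Gamma$, the D-finiteness of the tensor invariants of all representations of $\Gamma$ forces $\C[\Gamma]^G$ to be finitely generated.

\end{document}
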